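\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\as}{{\mathcal A}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Prescribed volume and regularity up to the boundary]{Optimal profiles in Stokes flows: prescribed volume and regularity up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

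\begin{abstract}
We study obstacles of minimal drag in a Stokes flow with Navier boundary conditions, in the free discontinuity formulation of Bucur, Chambolle, Giacomini and Nahon. In dimension $2$ we prove that the discontinuity set of every minimizer is essentially closed, up to the boundary of the Lipschitz channel and with no assumption on the volume term. In particular the volume may be prescribed. The same holds in every dimension for minimizers in the axisymmetric class. Without symmetry the statement is false in every dimension $d\ge3$: the discontinuity set may accumulate on a part of the wall of positive area which it does not occupy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a viscous incompressible fluid fill a bounded channel $\Om\subset\R^d$, with velocity $V$ on the walls, and let it flow around an obstacle $E$ on which it slips with friction. When $V$ is constant and the flow obeys the Stokes equations, the drag of $E$ is proportional to the dissipated energy. Looking for the best obstacle of given volume, with a price on its surface, thus leads to minimizing
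\[
\int_{\Om\setminus E}|e(u)|^2\,dx+\int_{\partial E}|u|^2\,d\Ha^{d-1}+\Ha^{d-1}(\partial E)
\]
over the sets $E$ and the divergence free fields $u$ which are tangent to $\partial E$ and equal to $V$ on $\partial\Om$. Here $e(u)$ is the symmetrized gradient, and the physical constants have been removed by a choice of units.

For the no-slip condition, optimal profiles were studied by Pironneau \cite{P73} among axisymmetric bodies, and the Lipschitz continuity of the optimal flow was recently proved by De Philippis, Hirsch and Nahon \cite{DHN}. With slip, the obstacle may develop walls of zero thickness across which the velocity jumps. Bucur, Chambolle, Giacomini and Nahon \cite{BCGN} therefore let $E$ be a set of finite perimeter and $u$ a special function of bounded deformation, so that the surface of the obstacle becomes the rectifiable set
\[
J:=J_u\cup\partial^*E .
\]
They add to the energy a lower semicontinuous volume term $f(|E|)$ and prove that minimizers exist in every dimension. A priori $J$ could be dense. Their regularity theorem \cite[Theorem 4.10]{BCGN} states that
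\begin{equation}\label{eq:old}
\Ha^1\big(\Om\cap(\overline J\setminus J)\big)=0\qquad\text{if $d=2$ and $f$ is Lipschitz.}
\end{equation}
This leaves out the problem with prescribed volume, for which $f$ is infinite except at one point. It also leaves out the walls of the channel and all dimensions $d\ge3$.

\vskip10pt
Our first main result (Theorem \ref{main1}) is that in dimension two
\begin{equation}\label{eq:new}
\Ha^{d-1}(\overline J\setminus J)=0
\end{equation}
\emph{for every volume term $f$ and every Lipschitz channel}, the closure being taken in the whole plane. It comes with a lower bound on the energy density at all points of $\overline J$. As in \cite{BCGN}, the general scheme is that of De Giorgi, Carriero and Leaci \cite{DGCL}, which was adapted to the Griffith energy in \cite{CFI,CCI,FLS} and, near a Dirichlet boundary of class $C^1$, in \cite{CC}. There are two new difficulties.
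\begin{itemize}
\item[(a)] Competitors must have the right volume. For the perimeter one restores the volume by a small diffeomorphism (see \cite[Lemma 17.21]{Maggi}). Here a deformation must preserve incompressibility and tangency, which suggests the Piola transform. But then the full gradient of $u$ appears in the energy, and only $e(u)$ is controlled.
\item[(b)] Competitors must be divergence free and attain the boundary datum on a wall which is only Lipschitz.
\end{itemize}
For (a) we use that the Piola transform by a \emph{conformal} map does act well on $e(u)$. We deform a disc by a holomorphic map, and connect this map to the identity in a thin region from which $J$ has been removed beforehand. This changes the volume by $m$ at a cost $o(|m|^{1/2})$, which is just enough in view of the isoperimetric inequality. For (b) we compare $u$ directly with a Stokes flow, using the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS} and the $W^{1,q}$ estimate, $q>4$, for the Stokes system in planar Lipschitz domains \cite{MW,GT}.

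\vskip10pt
The second main result (Theorem \ref{main2}) gives \eqref{eq:new} in every dimension for minimizers in the axisymmetric class. In particular, there is a closed optimal body of revolution of prescribed volume in $\R^3$.

It is then natural to ask for \eqref{eq:new} in all dimensions without symmetry. The third main result (Theorem \ref{main3}) shows that \emph{this is false for every $d\ge3$}, even for data close to a uniform flow. The example combines the strong singularities of elliptic systems at thin conical points (see \cite{KMR}) with the principle, known in fracture mechanics \cite{CGP}, that a strong singularity creates a crack. The crack must now be a stream surface. In the example the failure takes place on $\partial\Om$. We do not decide whether the interior statement \eqref{eq:old} extends to non-symmetric minimizers in dimension $d\ge3$.

\vskip10pt
Section \ref{sec:prel} contains the notation and the tools taken from the literature, and Section \ref{sec:main} the precise statements. The two constructions of competitors are carried out in Section \ref{sec:tech}. The three theorems are proved in Sections \ref{sec:planar}, \ref{sec:axi} and \ref{sec:counter}.

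\section{Notations and Preliminaries}\label{sec:prel}

\subsection{Basic notation}
We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $B_r^+:=B_r\cap\{x_d>0\}$, and $\nabla^\perp:=(-\partial_2,\partial_1)$ in the plane. For a set $E$ of finite perimeter, $\partial^*E$ is the reduced boundary and $\nu_E$ the outer normal. A field $u\in L^1$ belongs to $SBD$ if its symmetrized distributional gradient is a finite measure of the form
\[
Eu=e(u)\,dx+(u^+-u^-)\odot\nu_u\,\Ha^{d-1}\lfloor J_u ,
\]
where $J_u$ is the jump set, $\nu_u$ its normal and $u^\pm$ the traces. We refer to \cite{AFP,ACDM} for these notions. A field $w\in H^1(D;\R^d)$ \emph{solves the Stokes system} in $D$ if $\dv w=0$ and $\int_De(w):e(\varphi)\,dx=0$ for every divergence free $\varphi\in C_c^\infty(D;\R^d)$. One may replace $e$ by $\nabla$ in this identity. Solutions are biharmonic, hence analytic.

\subsection{Korn inequalities}
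Let $B$ be a ball, or a rectangle of fixed shape, of diameter $r$. Let $A\subset B$ with $|A|\ge c|B|$. The $L^2(B)$ norm of an affine function is controlled by its $L^2(A)$ norm. Hence Korn's inequality gives, for $v\in H^1(B;\R^d)$ and each component $v_i$,
\begin{equation}\label{eq:korn}
\begin{split}
\|v_i\|_{L^2(B)}&\le C\big(\|v_i\|_{L^2(A)}+r\|e(v)\|_{L^2(B)}\big),\\
\|\nabla v\|_{L^2(B)}&\le C\big(r^{-1}\|v\|_{L^2(A)}+\|e(v)\|_{L^2(B)}\big).
\end{split}
\end{equation}
A field in $SBD(B)$ with $e(u)\in L^2$ and $\Ha^{d-1}(J_u)=0$ belongs to $H^1$. For small jump sets we use the following result of \cite{CCS}.

\begin{theorem}\label{thm:ccs}
Let $B\subset\R^2$ be a disc and $u\in SBD(B)$ with $e(u)\in L^2$ and $\Ha^1(J_u)<+\infty$. There exist $\om\subset B$ of finite perimeter and $v\in H^1(B;\R^2)$ such that $v=u$ a.e. in $B\setminus\om$ and
\[
\Ha^1(\partial^*\om)\le C\Ha^1(J_u),\qquad \int_B|e(v)|^2\,dx\le C\int_B|e(u)|^2\,dx,
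\]
where $C$ is a universal constant.
\end{theorem}

\subsection{The Stokes system in Lipschitz domains}
Let $D$ be star-shaped with respect to a ball of radius comparable to its diameter, and let $1<p<\infty$. By Bogovski\u\i's theorem, every $g\in L^p(D)$ with zero mean is the divergence of some $z\in W^{1,p}_0(D;\R^d)$ with $\|\nabla z\|_p\le C\|g\|_p$. The same holds on a connected finite union of such sets, with a constant depending also on the measures of their overlaps \cite[Section III.3]{Galdi}. By duality, if $w$ solves the Stokes system in $D$, then $\dv e(w)=\nabla\pi$ for a pressure $\pi$ with zero mean, and
\begin{equation}\label{eq:pressure}
\|\pi\|_{L^p(D)}\le C\|e(w)\|_{L^p(D)} .
\end{equation}
The next result is contained in \cite{MW}. It also follows by duality from \cite[Theorem 1.3]{GT}, which identifies the domain of the square root of the Stokes operator.

\begin{theorem}\label{thm:mw}
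Let $D\subset\R^2$ be a bounded simply connected Lipschitz domain. For every $q>4$ close enough to $4$ there is $C>0$ with the following property. If $z\in H^1_0(D;\R^2)$ is divergence free and
\[
\Big|\int_De(z):e(\zeta)\,dx\Big|\le \|\nabla\zeta\|_{L^{q'}(D)}
\]
for all divergence free $\zeta\in C_c^\infty(D;\R^2)$, then $\|\nabla z\|_{L^q(D)}\le C$.
\end{theorem}

We need a local version. Let $\Om\subset\R^2$ be bounded, open and Lipschitz. Fix $L\ge1$ such that, in a disc of fixed radius around each $z\in\partial\Om$ and in suitable coordinates centred at $z$, the set $\Om$ is $\{x_2>g(x_1)\}$ with $g:\R\to\R$ an $L$-Lipschitz function. In these coordinates we set
\[
M:=10L,\qquad Q_\rho(z):=(-\rho,\rho)\times(-M\rho,M\rho).
\]
For $z\in\Om$ we use the same notation, with any coordinates centred at $z$. For $z\in\partial\Om$ and $\rho$ small, $Q_\rho(z)\cap\Om$ is star-shaped with respect to a disc of radius $\rho/2$, and $Q_\rho(z)\setminus\Om$ is connected and fills a fixed fraction of $Q_\rho(z)$.

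\begin{lemma}\label{lem:Lq}
There exist $q>4$ and $r_0,C>0$, depending on $\Om$, such that the following holds. Let $z\in\partial\Om$, $r<r_0$, and let $w\in H^1(Q_r(z);\R^2)$ vanish outside $\Om$ and solve the Stokes system in $\Om\cap Q_r(z)$. Then
\[
\|\nabla w\|_{L^q(Q_{r/2}(z))}\le Cr^{\frac2q-1}\|e(w)\|_{L^2(Q_r(z))}.
\]
\end{lemma}

\begin{proof}
Cover $\partial\Om$ by finitely many rectangles $Q_R(z_i)$, and take $q$ such that Theorem \ref{thm:mw} applies to every $D_i:=\Om\cap Q_R(z_i)$. For $r_0$ small, $Q_r:=Q_r(z)$ lies in some $Q_R(z_i)$. Write $w=\nabla^\perp\psi$ with $\psi=0$ on $Q_r\setminus\Om$. Let $\chi\in C^\infty_c(Q_r)$ be a standard cut-off function equal to $1$ on $Q_{r/2}$.

Divergence free test fields in $D_i$ have the form $\nabla^\perp\varphi$ with $\varphi\in C_c^\infty(D_i)$. We subtract from $\int e(\nabla^\perp(\chi\psi)):e(\nabla^\perp\varphi)\,dx$ the equation for $w$ tested with $\nabla^\perp(\chi\varphi)$. The terms with two derivatives on both $\psi$ and $\varphi$ cancel, so the modulus of this integral is at most
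\begin{equation}\label{eq:comm}
C\int_{Q_r}\Big[\Big(\frac{|\nabla\psi|}r+\frac{|\psi|}{r^2}\Big)|\nabla^2\varphi|+|\nabla^2\psi|\Big(\frac{|\nabla\varphi|}r+\frac{|\varphi|}{r^2}\Big)\Big]dx .
\end{equation}
Both $\psi$ and $\varphi$ vanish on a fixed fraction of $Q_r$. By the Sobolev--Poincar\'e inequalities, \eqref{eq:comm} is bounded by $Cr^{2/q-1}\|\nabla^2\psi\|_{L^2(Q_r)}\|\nabla^2\varphi\|_{L^{q'}(Q_r)}$. We conclude by applying Theorem \ref{thm:mw} to $\nabla^\perp(\chi\psi)$ and using \eqref{eq:korn}.
\end{proof}

\section{The relaxed problem and statements of the main results}\label{sec:main}

Let $\Om\subset\R^d$ be a bounded open set with Lipschitz boundary and let $V\in C^1(\R^d;\R^d)$ be divergence free. The following is the setting of \cite{BCGN}, with the velocities extended by $V$ to the whole space.

\begin{definition}[\bf Admissible and optimal configurations]
We write $(E,u)\in\as(V)$ if $E\subset\Om$ has finite perimeter, $u\in SBD_{loc}(\R^d)\cap L^2_{loc}(\R^d;\R^d)$, and
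\begin{itemize}
\item[(a)] $u=0$ a.e. in $E$ and $u=V$ a.e. outside $\Om$;
\item[(b)] $\dv u=0$ in the sense of distributions;
\item[(c)] $u^\pm\cdot\nu_u=0$ $\Ha^{d-1}$-a.e. on $J_u$.
\end{itemize}
We set $J:=J_u\cup\partial^*E\subset\Omb$ and
\[
\F(E,u):=\int_\Om|e(u)|^2\,dx+\int_{J_u}\big[|u^+|^2+|u^-|^2\big]d\Ha^{d-1}+\Ha^{d-1}(\partial^*E)+2\Ha^{d-1}(J_u\setminus\partial^*E).
\]
The configuration is \emph{optimal} if $\F(E,u)$ is finite and minimal among the admissible configurations whose obstacle has volume $|E|$.
\end{definition}

\begin{remark}\label{rem:exist}
The functional of \cite{BCGN} is $\F(E,u)+f(|E|)$. Whatever $f$ is, each of its minimizers with finite energy is optimal in the above sense. It is shown in \cite[Section 6]{BCGN} that the sublevel sets of $\F$ in $\as(V)$ are compact for the $L^1$ convergence of $(1_E,u)$. Hence optimal configurations exist for every volume in $[0,|\Om|)$. Indeed, to get a competitor of finite energy, take for $E$ a finite union of small disjoint closed cubes and cut off a local potential of $V$ near each of them.
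\end{remark}

\begin{theorem}[\bf Regularity in dimension two]\label{main1}
Let $d=2$, let $(E,u)$ be optimal, and let $K$ be the closure of $J$ in $\R^2$.
\begin{itemize}
\item[(a)] There exist $c>0$, depending only on $\Om$, and $r_*>0$ such that
\[
\int_{B_r(x)}|e(u)|^2\,dy+\Ha^1(J\cap B_r(x))\ge cr\qquad\text{for all $x\in K$ and $0<r<r_*$.}
\]
\item[(b)] $\Ha^{d-1}(K\setminus J)=0$.
\item[(c)] $u\in H^1_{loc}(\R^d\setminus K;\R^d)$. Up to a negligible set, each component of $\Om\setminus K$ is either contained in $E$ or disjoint from it, and $u$ is an analytic solution of the Stokes system in $\Om\setminus K$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\mathcal O$ be the union of $K$ and of the components of $\Om\setminus K$ filled by $E$. Then $\mathcal O$ is compact and $|\mathcal O\Delta E|=0$. Moreover $\partial\mathcal O=K$, because a disc contained in $\mathcal O$ cannot meet $J$. So the optimal obstacle is a compact set with rectifiable boundary of finite length, outside which the velocity is a Sobolev field. This is the strong form of solution proposed in \cite[Section 7.4]{BCGN}, now obtained with prescribed volume.
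\end{remark}

For $d\ge3$, we call sets and fields \emph{axisymmetric} if they are invariant under all orthogonal maps $R$ with $Re_1=e_1$. For a field this means $u(Rx)=Ru(x)$.

\begin{theorem}[\bf Axisymmetric profiles]\label{main2}
Let $d\ge3$ and let $\Om$ and $V$ be axisymmetric. For every $m_0\in[0,|\Om|)$, the functional $\F$ has a finite minimum among the axisymmetric configurations in $\as(V)$ with $|E|=m_0$. Every minimizer satisfies items (b) and (c) of Theorem \ref{main1}, where $K$ is the closure of $J$ in $\R^d$.
\end{theorem}

\begin{theorem}[\bf Failure in higher dimension]\label{main3}
Let $d\ge3$. There exist a bounded Lipschitz domain $\Om\subset\R^d$, a divergence free $V\in C^1(\R^d;\R^d)$ and a compact set $\Gamma\subset\partial\Om$ with $\Ha^{d-1}(\Gamma)>0$ such that every optimal configuration, of any volume, satisfies
\[
\Gamma\subset\overline{J\cap\Om}\qquad\text{and}\qquad\Ha^{d-1}(J\cap\Gamma)=0 .
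\]
In particular $\Ha^{d-1}(\overline J\setminus J)>0$. The example can be built with $\|V-e_d\|_{C^1}$ arbitrarily small.
\end{theorem}

Thus item (b) of Theorem \ref{main1} holds for all data if and only if $d=2$.

\section{Two constructions of competitors}\label{sec:tech}

In this section $d=2$, and $(E,u)\in\as(V)$ is any configuration with $\F(E,u)<+\infty$.

\subsection{The replacement lemma}
The following result plays the role of the Smoothing Lemma of \cite{BCGN}. It holds up to the boundary, and it controls the change of volume by the length removed. The exponent $q>4$ is that of Lemma \ref{lem:Lq}.

\begin{lemma}[\bf Replacement Lemma]\label{lem:repl}
There exist $\theta\in(0,1)$, $\eps_0,r_0,C>0$ and a function $\delta$ with $\delta(\eps)\to0$ as $\eps\to0$, depending only on $\Om$, with the following property. Let $x\in\Omb$, $r<r_0$, $B:=B_r(x)$, and assume that $\Ha^1(J\cap B)\le\eps r$ with $0<\eps\le\eps_0$. Set
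\[
I:=\int_B|e(u)|^2\,dy,\qquad \Lambda:=0\ \text{ if }B\subset\Om,\qquad\Lambda:=\sup_B|e(V)|^2\ \text{ otherwise.}
\]
Then there exist an open rectangle $Q$, with $B_{\theta r}(x)\subset Q\Subset B$ and $J\cap\partial Q=\emptyset$, and $(E',u')\in\as(V)$, equal to $(E,u)$ outside $Q$, such that the following items hold.
\begin{itemize}
\item[(a)] $u'\in H^1(Q;\R^2)$, and $J_{u'}\cup\partial^*E'=J\setminus Q$ up to $\Ha^1$-negligible sets.
\item[(b)] $|E\Delta E'|^{1/2}\le\frac12\Ha^1(J\cap Q)$. Moreover $|E\Delta E'|=0$ if $\Ha^1(\partial^*E\cap\Om)=0$.
\item[(c)] $\displaystyle\int_Q|e(u')|^2\,dy+\frac12\int_Q|e(u')-e(u)|^2\,dy\le\int_Q|e(u)|^2\,dy+\delta(\eps)I+C\Lambda r^2$.
\item[(d)] $\displaystyle\int_{B_{\tau r}(x)}|e(u')|^2\,dy\le C\tau^{2-\frac4q}(I+\Lambda r^2)$ for $0<\tau\le\theta$.
\item[(e)] If $B\subset\Om$, then $\displaystyle\int_Q|u'|^2\,dy\le C\int_B|u|^2\,dy+Cr^2I$.
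\end{itemize}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. We distinguish two cases.
\begin{itemize}
\item If $\dist(x,\partial\Om)>1/(16M)$ (\emph{interior case}), let $z:=x$, $\rho_0:=1/(64M^2)$ and $W:=0$.
\item Otherwise (\emph{boundary case}), let $z$ be a point of $\partial\Om$ nearest to $x$, $\rho_0:=1/(8M)$ and $W:=V$.
\end{itemize}
Write $Q_\rho:=Q_\rho(z)$ and $D_\rho:=Q_\rho\cap\Om$. With $\theta:=1/(128M^2)$ we have
\[
B_\theta(x)\subset Q_{\rho_0}\subset Q_{2\rho_0}\subset B_{4M\rho_0}(z)\Subset B,
\]
and $Q_{2\rho_0}\subset\Om$ in the interior case. Set $\bar u:=u-W$ and $\bar I:=\int_B|e(\bar u)|^2\,dy\le 2I+C\Lambda$.

\vskip6pt\noindent{\bf Step 1: A Sobolev field.}
We claim that there are $v\in H^1(Q_{2\rho_0};\R^2)$, vanishing outside $\Om$, and a set $\om$ such that
\begin{equation}\label{eq:v}
v=\bar u\ \text{ in }Q_{2\rho_0}\setminus\om,\qquad\Ha^1(\partial^*\om)\le C\eps,\qquad|\om|\le C\eps^2,\qquad\int_{Q_{2\rho_0}}|e(v)|^2\,dy\le C\bar I .
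\end{equation}
Let $v_0$ and $\om_0$ be given by Theorem \ref{thm:ccs} for $\bar u$ in $B$. The isoperimetric inequality gives $|\om_0|\le C\eps^2$, which settles the interior case.

In the boundary case $v_0$ vanishes on $B\setminus(\Om\cup\om_0)$. For $\eps_0$ small this set has measure bounded from below, so $\|v_0\|^2_{H^1(B)}\le C\bar I$ by \eqref{eq:korn}. The bi-Lipschitz involution $R(y):=(y_1,2g(y_1)-y_2)$ fixes the graph of $g$ and maps $D_{2\rho_0}$ into $B\setminus\Om$. We can therefore take $v:=(v_0-v_0\circ R)1_\Om$ and $\om:=\om_0\cup R(\om_0)$.

\vskip6pt\noindent{\bf Step 2: Choice of the rectangle.}
The function equal to $\rho$ on $\partial Q_\rho$ is $1$-Lipschitz. Hence $\partial Q_\rho$ avoids $J\cup\partial^*\om$, except for a set of $\rho$ of measure at most $C\eps$. For a.e. remaining $\rho$, the traces of $\bar u$, $v$, $1_E$, $1_\om$ from both sides of $\partial Q_\rho$ agree with their restrictions. By slicing, those of $1_E$ and $1_\om$ are constant. Since $|\om|\le C\eps^2$, the constant for $1_\om$ is $0$, except for a set of $\rho$ of measure at most $C\eps^2$.

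So, for $\eps_0$ small, there is a set $G\subset(\frac32\rho_0,2\rho_0)$ with $|G|\ge\rho_0/4$ such that for $\rho\in G$ the curve $\partial Q_\rho$ avoids $J$, and on it $v=\bar u$ and $1_E$ is constant. Let $h\in(0,\rho_0/4)$, to be fixed later. By Fubini's theorem we find $\rho\in G$ with
\begin{equation}\label{eq:shell}
\int_{Q_\rho\setminus Q_{\rho-h}}\big(|e(v)|^2+|e(\bar u)|^2\big)dy\le Ch\bar I .
\end{equation}
We set $Q:=Q_\rho$ and $D:=D_\rho$.

\vskip6pt\noindent{\bf Step 3: The competitor.}
Since $\bar u$ is divergence free, $\int_D\dv v\,dy=\int_{\partial Q}\bar u\cdot\nu\,d\Ha^1=0$. By Bogovski\u\i's theorem the space $v+H^1_0(D;\R^2)$ contains a divergence free field with energy at most $C\bar I$. Let $w$ minimize $\int_D|e(w)|^2\,dy$ among the divergence free fields of this space, and extend it by zero to $Q\setminus\Om$. Let $\pi$ be its pressure and $\sigma:=e(w)-\pi\,\mathrm{Id}$. Then $\dv\sigma=0$ in $D$ and $\|\sigma\|_{L^2(D)}^2\le C\bar I$. Covering by small discs, and using interior estimates, Lemma \ref{lem:Lq} and \eqref{eq:pressure}, we get
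\begin{equation}\label{eq:sigmaq}
\|e(w)\|^2_{L^q(Q_{\rho_0})}\le C\bar I,\qquad\|\sigma\|^2_{L^q(D_{\rho-h})}\le C(h)\bar I .
\end{equation}
Define $u':=W+w$ in $Q$ and $u':=u$ elsewhere. If $1_E=0$ on $\partial Q$, let $E':=E\setminus Q$. This always occurs in the boundary case, since part of $\partial Q$ lies outside $\Omb$. If $1_E=1$ on $\partial Q$, then $w=0$, and we let $E':=E\cup Q$. No discontinuity is created on $\partial Q$, so $(E',u')\in\as(V)$ and (a) holds.

The set $E\Delta E'$ has perimeter $\Ha^1(\partial^*E\cap Q)$, and the isoperimetric inequality gives the first part of (b). If $\Ha^1(\partial^*E\cap\Om)=0$, then $1_E$ is constant on $D$ and equal to its value on $\partial Q$, which gives the second part. Item (d) follows from \eqref{eq:sigmaq} and H\"older's inequality. Item (e) follows from \eqref{eq:korn}, applied to $v_0$ with $A=B\setminus\om_0$, and from $\|w-v\|_{L^2(Q)}^2\le CI$.

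\vskip6pt\noindent{\bf Step 4: The energy estimate.}
The matrices $e(w)$ and $e(\bar u)$ are trace free, $w-v\in H^1_0(D;\R^2)$, and $e(v)=e(\bar u)$ a.e. outside $\om$. Therefore
\[
\int_De(w):(e(w)-e(\bar u))\,dy=\int_D\sigma:(e(w)-e(\bar u))\,dy=\int_{D\cap\om}\sigma:(e(v)-e(\bar u))\,dy .
\]
We bound the last integral by \eqref{eq:shell} on $D\setminus D_{\rho-h}$, and by \eqref{eq:sigmaq} and \eqref{eq:v} on $D_{\rho-h}\cap\om$. Its modulus is at most
\[
\big(Ch^{1/2}+C(h)\eps^{1-2/q}\big)\bar I .
\]
Choosing $h=h(\eps)\to0$ slowly enough, the factor in front of $\bar I$ is some $\delta_1(\eps)\to0$. The identity $|A|^2+|A-A'|^2=|A'|^2+2A:(A-A')$ then yields
\[
\int_Q\big(|e(w)|^2+|e(w)-e(\bar u)|^2\big)dy\le\int_Q|e(\bar u)|^2\,dy+2\delta_1(\eps)\bar I .
\]
Finally $e(u')-e(u)=e(w)-e(\bar u)$, and
\[
|e(u')|^2-|e(u)|^2\le|e(w)|^2-|e(\bar u)|^2+\tfrac12|e(w)-e(\bar u)|^2+2|e(W)|^2 .
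\]
This proves (c).
\end{proof}

\subsection{Changing the volume}
The next result uses neither minimality nor any regularity of $J$ beyond rectifiability.

\begin{proposition}[\bf Volume correction]\label{prop:vol}
Let $U\Subset\Om$ be open with $\Ha^1(\partial^*E\cap U)>0$, and let $\lambda>0$. For every $m\in\R$ with $|m|$ small enough there is $(E_m,u_m)\in\as(V)$, equal to $(E,u)$ outside a compact subset of $U$, such that
\[
|E_m|=|E|+m\qquad\text{and}\qquad\F(E_m,u_m)\le\F(E,u)+\lambda|m|^{1/2}.
\]
\end{proposition}

\begin{proof}
We identify $\R^2$ with $\mathbb C$ and divide the proof into five steps.

\vskip6pt\noindent{\bf Step 1: A circle and a holomorphic field.}
Choose a point of $\partial^*E\cap U$ at which $J$ has density one. We may assume that it is $0$ and that $\nu_E(0)=i$. For $\rho,s>0$ let
\[
S:=J\cap\partial B_\rho,\qquad A_s:=\{y:\ \big||y|-\rho\big|<s\}.
\]
For a.e. $\rho$ the following holds. The set $S$ is finite, at each $p\in S$ the measure $\Ha^1\lfloor J$ has an approximate tangent line with unit direction $\xi_p$ satisfying $\xi_p\cdot p\ne0$, and
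\begin{equation}\label{eq:regular}
\lim_{s\to0}\frac{\Ha^1(J\cap A_s)}{2s}=\sum_{p\in S}\frac{\rho}{|\xi_p\cdot p|},\qquad\int_{A_s}\big(|u|^2+|e(u)|^2\big)dy=O(s).
\end{equation}
Indeed, by the area formula, the points of $J$ without a transversal tangent are mapped by $y\mapsto|y|$ to a null set. The rest of $\Ha^1\lfloor J$ is pushed forward to a measure whose density is the sum in \eqref{eq:regular}. It then suffices to differentiate measures on the line.

For small $r$ we have $\int_0^r\#(J\cap\partial B_\rho)\,d\rho\le\Ha^1(J\cap B_r)<3r$. So there are arbitrarily small radii $\rho$ as above with $\#S\le2$. For such a radius take $p_1,p_2\in\partial B_\rho$ with $S\subset\{p_1,p_2\}$, and set
\[
X(y):=i\prod_{j=1}^2(y-p_j)^2(y-\bar p_j)^2,\qquad b:=\int_{\partial^*E\cap B_\rho}X\cdot\nu_E\,d\Ha^1 .
\]
The blow-up of $E$ at $0$ is a half-plane, so as $\rho\to0$
\[
\rho^{-9}b-\int_{-1}^1\Big|t-\frac{p_1}\rho\Big|^4\Big|t-\frac{p_2}\rho\Big|^4dt\to0 .
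\]
The last integral is bounded from below by a positive constant. We can thus fix $\rho$ with $b>0$ and $B_{2\rho}\Subset U$. From now on, constants may depend on $(E,u)$ and $\rho$, but not on the small parameters $s$ and $t$ below.

\vskip6pt\noindent{\bf Step 2: A thin region where $J$ is small.}
For $\kappa\in(0,1/10)$ define, with the convention $\dist(y,\emptyset)=+\infty$,
\[
\ell(y):=\min\{s,\kappa\dist(y,S)\},\qquad N:=\bigcup_{y\in\partial B_\rho\setminus S}B_{\ell(y)}(y)\subset A_s .
\]
Fix $\kappa$ so small that, in a neighbourhood of each $p\in S$, the set $N$ lies in a closed double cone of vertex $p$ which meets the line $p+\R\xi_p$ only at $p$. The cone and the neighbourhood are independent of $s$. Then
\begin{equation}\label{eq:cone}
\Ha^1(J\cap N\cap B_r(p))=o(r)\qquad\text{as $r\to0$, uniformly in $s$.}
\end{equation}
Fix $M_1>\max_{p\in S}\rho/|\xi_p\cdot p|$. Blowing up at $p$ gives
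\[
\frac{\Ha^1(J\cap A_s\cap B_{M_1s}(p))}{2s}\to\frac\rho{|\xi_p\cdot p|}.
\]
By \eqref{eq:regular}, the part of $J\cap A_s$ outside the discs $B_{M_1s}(p)$ therefore has length $o(s)$. Together with \eqref{eq:cone} this yields, as $s\to0$,
\begin{equation}\label{eq:small}
\Ha^1(J\cap N)=o(s),\qquad\eps_s:=\sup_{y\in\partial B_\rho\setminus S}\frac{\Ha^1(J\cap B_{\ell(y)}(y))}{\ell(y)}\to0 .
\end{equation}
The second statement follows from the first when $\ell(y)=s$. Otherwise it follows from \eqref{eq:cone}, since $B_{\ell(y)}(y)\subset N\cap B_{(1+1/\kappa)\ell(y)}(p)$ for some $p\in S$.

\vskip6pt\noindent{\bf Step 3: Removing $J$ near the circle.}
Let $\theta$ be given by Lemma \ref{lem:repl}. Take a maximal family of points $y_j\in\partial B_\rho\setminus S$ such that the discs $B_{\theta\ell(y_j)/16}(y_j)$ are disjoint. Put
\[
B^j:=B_{\ell(y_j)}(y_j),\qquad\hat B^j:=B_{\theta\ell(y_j)}(y_j).
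\]
Since $\ell$ is $\kappa$-Lipschitz, it is comparable to $\ell(y_j)$ on $B^j$. So each $B^j$ meets a bounded number of the others, and the discs $B^j$ split into a bounded number of families of disjoint discs. By maximality,
\[
N':=\bigcup_{y\in\partial B_\rho\setminus S}B_{\theta\ell(y)/8}(y)\subset\bigcup_j\hat B^j .
\]

Apply Lemma \ref{lem:repl} in all the discs of the first family. There may be infinitely many of them, but the modifications of $u$ and $1_E$ are summable in the $BD$ and $BV$ norms, by (a), (c) and (e). The result is therefore admissible, and the traces on the remaining part of $J$ are unchanged. This operation only removes parts of $J$, so \eqref{eq:small} is preserved, and we can repeat it with the other families in turn.

At each stage the surface terms of $\F$ do not increase, and $\int_N|e(u)|^2\,dy$ is multiplied by at most $1+o(1)$. The obstacle changes by a set of measure at most $\Ha^1(J\cap N)^2$. In view of \eqref{eq:regular}, \eqref{eq:small} and (e), the final configuration $(\tilde E,\tilde u)$ satisfies
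\begin{equation}\label{eq:clean}
\F(\tilde E,\tilde u)\le\F(E,u)+o(s),\qquad|\tilde E\Delta E|=o(s^2),\qquad\int_N\big(|\tilde u|^2+|e(\tilde u)|^2\big)dy\le Cs .
\end{equation}
It agrees with $(E,u)$ outside $N$. Up to a negligible set, $\tilde J:=J_{\tilde u}\cup\partial^*\tilde E$ is contained in $J\setminus\bigcup_j\hat B^j$. Thus $\tilde u\in H^1(\hat B^j;\R^2)$ for every $j$, and summing \eqref{eq:korn} over these discs we get
\begin{equation}\label{eq:H}
\int_{N'}H^2\,dy\le Cs,\qquad\text{where }H:=|\tilde u|+|e(\tilde u)|+\ell\,|\nabla\tilde u| .
\end{equation}

\vskip6pt\noindent{\bf Step 4: The deformation.}
Let $\chi$ be a smooth function on $\R^2\setminus S$ which agrees with $1_{B_\rho}$ outside a relatively closed subset of $N'$ and satisfies $|\nabla^j\chi|\le C\ell^{-j}$ for $j=0,1,2$. One can take
\[
\chi(y):=\chi_0\Big(\frac{|y|-\rho}{c\,\tilde\ell(y)}\Big),\qquad\tilde\ell(y):=\Big(s^{-2}+\sum_{p\in S}|y-p|^{-2}\Big)^{-1/2},
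\]
with $c$ small and $\chi_0$ smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,+\infty)$. Set $Y:=\chi X$. Since $X$ has double zeros on $S$, we have $|X|\le C(\ell/s)^2$ and $|\nabla X|\le C\ell/s$ on $B_{2\rho}$. Hence $Y\in C^1_c(B_{2\rho};\R^2)$ and
\[
|DY|\le C\ell s^{-2},\qquad|D^2Y|\le Cs^{-2}\qquad\text{on }N'.
\]
Near each point outside $N'\cup S$, the field $Y$ is either $X$ or $0$.

For $s$ small and $|t|\le s^2$, the map $T:=\mathrm{id}+tY$ is a $C^1$ diffeomorphism, smooth outside $S$. Define
\begin{equation}\label{eq:piola}
E^t:=T(\tilde E),\qquad u^t\circ T:=\frac{DT}{\det DT}\,\tilde u .
\end{equation}
This is the Piola transform, so $\dv u^t=0$. To compute the strain, write
\[
\frac{DT}{\det DT}=DT^{-T}+Z .
\]
The matrix $Z$ vanishes wherever $T$ is holomorphic, in particular outside $N'\cup S$. On $N'$ we have $|Z|\le C|t|\ell s^{-2}$ and $|\nabla Z|\le C|t|s^{-2}$. So $Z\tilde u$ is locally $H^1$ outside $S$, with gradient bounded by $C|t|s^{-2}H1_{N'}$.

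For the other term we use the covariant change of variables, familiar from the study of the Griffith energy (see for instance \cite{BIL}). With $\Phi:=T^{-1}$, the field $D\Phi^T(\tilde u\circ\Phi)$ is locally $SBD$ outside $S$, with jump set $T(J_{\tilde u})$ and with strain
\[
D\Phi^T\big(e(\tilde u)\circ\Phi\big)D\Phi+\sum_{k=1}^2(\tilde u_k\circ\Phi)\,D^2\Phi_k .
\]
This follows from the chain rule by mollification. We obtain
\begin{equation}\label{eq:strain}
|e(u^t)|\circ T\le
\begin{cases}
|e(\tilde u)|+C|t|\big(|e(\tilde u)|+|\tilde u|\big)&\text{outside }N',\\
|e(\tilde u)|+C|t|s^{-2}H&\text{in }N'.
\end{cases}
\end{equation}
Since $u^t\in L^2_{loc}$, a cut-off argument shows that $Eu^t$ has no part supported on the finite set $S$. Thus $u^t\in SBD_{loc}(\R^2)$. The normal to $T(J_{\tilde u})$ is parallel to $DT^{-T}\nu_{\tilde u}$, so by \eqref{eq:piola} the traces of $u^t$ are tangent. Hence $(E^t,u^t)\in\as(V)$.

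At $\Ha^1$-a.e. point of $\tilde J$ we have $|DT-\mathrm{Id}|\le C|t|$, so the surface terms change by at most $C|t|$. For the bulk term we square \eqref{eq:strain}, and use \eqref{eq:H} and $|t|s^{-2}\le1$. With \eqref{eq:clean}, this gives
\begin{equation}\label{eq:cost}
\F(E^t,u^t)\le\F(E,u)+o(s)+C\frac{|t|}s .
\end{equation}
Moreover $\int|DY|^2\,dy\le C/s$, and $\Ha^1(J\cap A_s)=O(s)$. Therefore
\begin{equation}\label{eq:vol}
\begin{split}
|E^t|&=|\tilde E|+t\int_{\partial^*\tilde E}Y\cdot\nu_{\tilde E}\,d\Ha^1+t^2\int_{\tilde E}\det DY\,dy\\
&=|E|+tb+o(s^2)+O(|t|s)+O(t^2/s).
\end{split}
\end{equation}

\vskip6pt\noindent{\bf Step 5: Conclusion.}
Fix $k$ with $k^2\ge2/b$ and let $s:=k|m|^{1/2}$. For $|t|\le2|m|/b$ we have $|t|\le s^2$, and \eqref{eq:vol} reads $|E^t|=|E|+tb+o(m)$. Since $|E^t|$ is continuous in $t$, for $|m|$ small some $t$ in this range gives $|E^t|=|E|+m$. By \eqref{eq:cost} the energy increases by at most
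\[
o(|m|^{1/2})+\frac{2C}{bk}|m|^{1/2},
\]
where $C$ is independent of $k$. It suffices to choose first $k$ large and then $|m|$ small.
\end{proof}

\section{Regularity of two-dimensional minimizers: proof of Theorem \ref{main1}}\label{sec:planar}

Let $d=2$, let $(E,u)$ be optimal, and set
\[
G(x,r):=\int_{B_r(x)}|e(u)|^2\,dy+\Ha^1(J\cap B_r(x)).
\]

\begin{proposition}[\bf Decay estimate]\label{prop:decay}
There exist $\tau,\eps\in(0,1)$, depending only on $\Om$, and $r_1,C_1>0$ such that, for $x\in\Omb$ and $r<r_1$,
\[
\Ha^1(J\cap B_r(x))\le\eps r\qquad\Longrightarrow\qquad\frac{G(x,\tau r)}{\tau r}\le\frac12\,\frac{G(x,r)}r+C_1r .
\]
\end{proposition}

\begin{proof}
Let $\eps\le\eps_0$, and let $Q$ and $(E',u')$ be given by Lemma \ref{lem:repl} in $B_r(x)$. We claim that, for $r_1$ small,
\begin{equation}\label{eq:qmin}
\F(E,u)\le\F(E',u')+\tfrac12\Ha^1(J\cap Q).
\end{equation}
If $\Ha^1(\partial^*E\cap\Om)=0$, then $|E'|=|E|$ and this follows from optimality. Otherwise, fix two discs $U_1,U_2\Subset\Om$ with disjoint closures, each meeting $\partial^*E$ in a set of positive length. For $r_1$ small, $B_r(x)$ is disjoint from one of them. In that disc apply Proposition \ref{prop:vol} with $\lambda=1$ and $m:=|E|-|E'|$, noting that $|m|\le|B_{r_1}|$. The two modifications take place in disjoint sets, and together they preserve the volume. Since $|m|^{1/2}\le\frac12\Ha^1(J\cap Q)$ by item (b) of Lemma \ref{lem:repl}, optimality gives \eqref{eq:qmin}.

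Passing from $(E,u)$ to $(E',u')$ lowers the surface terms of $\F$ by at least $\Ha^1(J\cap Q)$. So \eqref{eq:qmin} and item (c) give
\[
\int_Q|e(u')-e(u)|^2\,dy+\Ha^1(J\cap Q)\le2\delta(\eps)G(x,r)+C'r^2 ,
\]
where $C'$ depends on $\Om$ and $V$. With item (d) we deduce, for $\tau\le\theta$,
\[
G(x,\tau r)\le\big(C\tau^{2-\frac4q}+4\delta(\eps)\big)G(x,r)+C''r^2 .
\]
Since $q>4$, we can choose $\tau$ with $C\tau^{1-4/q}\le1/4$, and then $\eps$ with $4\delta(\eps)\le\tau/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $r_*:=\min\{r_1,\eps/(2C_1)\}$. Suppose that $y\in\Omb$, $r<r_*$ and $G(y,r)\le\eps r$. By induction, the numbers $g_j:=G(y,\tau^jr)/(\tau^jr)$ satisfy
\[
g_j\le\eps\qquad\text{and}\qquad g_{j+1}\le\tfrac12g_j+C_1\tau^jr .
\]
Hence $g_j\to0$, and $J$ has density zero at $y$.

If $G(x,r)\le\eps r/2$ with $r<r_*$, this applies with radius $r/2$ to every $y\in B_{r/2}(x)\cap\Omb$. Since $J$ has density one at $\Ha^1$-a.e. of its points, we get $\Ha^1(J\cap B_{r/2}(x))=0$. Thus the inequality in (a) holds with $c=\eps/2$ on the support $K_0$ of $\Ha^1\lfloor J$.

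Outside $K_0$, the function $1_E$ is locally constant and $u$ is locally $H^1$. By Poincar\'e's inequality, an $H^1$ function in the plane has no jump points. So $J\subset K_0$, that is $K=K_0$, and (a) is proved.

Let $\mu:=|e(u)|^2\,dy+\Ha^1\lfloor J$. By (a) and \cite[Theorem 2.56]{AFP}, we have $\Ha^1(A)\le C\mu(A)$ for every Borel set $A\subset K$. Taking $A=K$ gives $\Ha^1(K)<+\infty$, and so $|K|=0$. Taking $A=K\setminus J$ then gives (b).

Finally, on a component of $\Om\setminus K$ filled by $E$ we have $u=0$. On any other component we can add to $u$ a smooth divergence free field with compact support, without changing $E$ or the surface terms. So $u$ solves the Stokes system there, and (c) follows.
\end{proof}

\section{Axisymmetric minimizers: proof of Theorem \ref{main2}}\label{sec:axi}

Axisymmetry is preserved by $L^1$ convergence. Existence therefore follows as in Remark \ref{rem:exist}, with the cubes replaced by solid tori with small square sections. For regularity, we reduce the problem to a weighted planar one and go through the changes needed in the previous proofs.

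\vskip6pt\noindent{\bf Step 1: The meridian problem.}
An axisymmetric field has the form
\[
(x_1,y)\mapsto\Big(u_1(x_1,|y|),\,u_2(x_1,|y|)\frac y{|y|}\Big),\qquad y\in\R^{d-1},
\]
where $u=(u_1,u_2)$ is defined on $\Pi:=\{x_2>0\}\subset\R^2$. We denote fields and sets and their meridian sections by the same letters. In the cylindrical frame the strain and the divergence are
\[
\be(u):=\begin{pmatrix}e(u)&0\\0&\frac{u_2}{x_2}\,\mathrm{Id}_{d-2}\end{pmatrix},\qquad\operatorname{tr}\be(u)=\frac{\dv(au)}a,\qquad a(x):=\Ha^{d-2}(\mathbb S^{d-2})\,x_2^{d-2}.
\]
By mollification, the first identity also holds for the distributional strains away from the axis. Thus the field is locally $SBD$ there if and only if $u$ is locally $SBD$ in $\Pi$, and jump sets and traces correspond under rotation. The energy and the volume are given by the planar formulas, with $e(u)$, $dx$, $d\Ha^1$ replaced by $\be(u)$, $a\,dx$, $a\,d\Ha^1$. The constraint becomes $\dv(au)=0$. The section of $\Om$ is locally Lipschitz in $\Pi$, because $\Om$ is a product in cylindrical coordinates.

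We work in small discs contained in a fixed bounded open set $O\Subset\Pi$, and we let all constants depend on $O$. The functions $a$ and $1/a$ are smooth on $\overline O$. A planar perturbation supported in $O$ generates an axisymmetric competitor. We now use $\be$ and the weight $a$ in all bulk energies.

\vskip6pt\noindent{\bf Step 2: Estimates for the Stokes system.}
The weighted system reads $\int\be(w):\be(\varphi)\,a\,dx=0$ for all test fields with $\dv(a\varphi)=0$. If $z$ is the Bogovski\u\i\ solution of $\dv z=g$, then $\varphi=z/a$ solves $\dv(a\varphi)=g$ with comparable bounds. This provides the divergence correction and the pressure estimate \eqref{eq:pressure}.

Averaging test fields over the symmetry group shows that $w$ generates a solution of the Stokes system in $\R^d$. The interior estimate in balls of $\R^d$ then gives
\[
\sup_{B_{r/2}(x)}|\be(w)|^2\le Cr^{-2}\int_{B_r(x)}|\be(w)|^2\,dy
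\]
on planar discs. In Lemma \ref{lem:Lq} we write $aw=\nabla^\perp\psi$ and test the equation with $a^{-1}\nabla^\perp(a\chi\varphi)$. The only term with two derivatives on both $\psi$ and $\varphi$ is again $\chi\,e(\nabla^\perp\psi):e(\nabla^\perp\varphi)$, and all the others are bounded by \eqref{eq:comm}. So the lemma remains true.

\vskip6pt\noindent{\bf Step 3: The replacement lemma.}
We apply Theorem \ref{thm:ccs} to the planar field $\bar u$. By \eqref{eq:korn},
\[
\|(v_0)_2\|_{L^2(B)}\le C\big(\|\bar u_2\|_{L^2(B)}+r\|e(\bar u)\|_{L^2(B)}\big),
\]
and in the boundary case $\|v_0\|_{L^2(B)}\le Cr\|e(\bar u)\|_{L^2(B)}$. So \eqref{eq:v} holds with $\be$ in place of $e$. The zero flux condition becomes $\int_D\dv(av)\,dy=0$. With $\sigma:=\be(w)-\pi\,\mathrm{Id}_d$, the estimates \eqref{eq:sigmaq} follow from Step 2. The energy identities are unchanged, since $\be(w)$ and $\be(\bar u)$ are trace free. Hence Lemma \ref{lem:repl} holds, and the weighted volume changes by at most $C\Ha^1(J\cap Q)^2$.

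\vskip6pt\noindent{\bf Step 4: The volume correction.}
In the proof of Proposition \ref{prop:vol} we put $b:=\int_{\partial^*E\cap B_\rho}aX\cdot\nu_E\,d\Ha^1$, which is still positive for $\rho$ small. We replace \eqref{eq:piola} by
\[
u^t\circ T:=\frac a{a\circ T}\,\frac{DT}{\det DT}\,\tilde u ,
\]
so that $\dv(au^t)=0$. The new scalar factor is $1+O(t)$, and its gradient is $O(t)$ outside $N'$ and $O(t/s)$ in $N'$. The entries $u_2/x_2$ change by at most $C|t||\tilde u|$ outside $N'$ and by at most $C|t|s^{-1}|\tilde u|$ in $N'$. Thus \eqref{eq:strain} and \eqref{eq:cost} remain valid. The weighted volume of $E^t$ is
\[
\int_{\tilde E}(a\circ T)\det DT\,dy=\int_{\tilde E}a\,dy+t\int_{\tilde E}\dv(aY)\,dy+O(t^2/s),
\]
so \eqref{eq:vol} remains valid too, and the proposition follows.

\vskip6pt\noindent{\bf Step 5: Conclusion.}
We can now repeat Section \ref{sec:planar}, using Proposition \ref{prop:vol} with $\lambda$ small enough, depending on $O$, to get \eqref{eq:qmin} with the weighted length. Since $O$ is arbitrary, the section of $J$ is essentially closed in $\Pi$. The axis is $\Ha^{d-1}$-negligible because $d\ge3$, so rotating gives $\Ha^{d-1}(K\setminus J)=0$. Outside $K$, the function $1_E$ is locally constant and the velocity is locally $H^1$. The components of $\Om\setminus K$ are axisymmetric, so averaging test fields gives the Stokes system in each of them. This proves Theorem \ref{main2}.\qed

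\section{A counterexample in higher dimension: proof of Theorem \ref{main3}}\label{sec:counter}

Let $d\ge3$ and write $x=(x',x_d)$. For small $\alpha>0$ consider the pyramid and the spike
\[
P_\alpha:=\{x:\ |x'|_\infty\le-\alpha x_d\},\qquad S_\alpha:=(e_d+P_\alpha)\cap\{x_d\ge0\}.
\]
The channel will be a box with infinitely many small spikes on its bottom, all with the same aperture. We show that a flow without discontinuities would be strongly singular at each tip, and that a slip surface would then lower the energy.

We use two facts, both of which require $d\ge3$.
\begin{itemize}
\item[(i)] Points have zero capacity in $\R^{d-1}$. So there are Lipschitz functions $\zeta_\alpha=\zeta_\alpha(x')$ with $0\le\zeta_\alpha\le1$, equal to $1$ for $|x'|_\infty\le\alpha$, such that $\|\zeta_\alpha\|_{H^1(\R^{d-1})}\to0$ as $\alpha\to0$.
\item[(ii)] The Bogovski\u\i\ constants of $B_1\setminus P_\alpha$ and $B_3^+\setminus S_\alpha$ stay bounded as $\alpha\to0$. Indeed, the first set is the union of the convex sets $B_1\cap\{\pm x_i>-\alpha x_d\}$, $1\le i\le d-1$, and any two of these with different indices $i$ share a ball of fixed radius. The second set is treated in the same way.
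\end{itemize}

\subsection{The singularity at a thin tip}
For $Z\in H^1(B_1;\R^d)$ and $r\le1$ we set
\[
m_Z(r):=\Big|\frac1{|B_r|}\int_{B_r}Z\,dx\Big|,\qquad D_Z(r):=\Big(r^{2-d}\int_{B_r}|\nabla Z|^2\,dx\Big)^{1/2}.
\]

\begin{lemma}[\bf Slow decay]\label{lem:slow}
There exist $\tau\in(0,1/8]$ and $\delta_0,\alpha_0>0$ such that the following holds for $\alpha<\alpha_0$. Let $Z\in H^1(B_1;\R^d)$ vanish on $P_\alpha$, solve the Stokes system in $B_1\setminus P_\alpha$, and satisfy
\begin{equation}\label{eq:sing}
m_Z(1)>0,\qquad D_Z(1)\le\delta_0\,m_Z(1).
\end{equation}
Then, for every $j\ge0$,
\[
m_Z(\tau^j)\ge2^{-j}m_Z(1)\qquad\text{and}\qquad D_Z(\tau^j)\le\delta_0\,m_Z(\tau^j).
\]
\end{lemma}

\begin{proof}
By scaling and induction it suffices to treat $j=1$ and $m_Z(1)=1$. By interior estimates we can fix $\tau\le1/8$ and $\delta_0>0$ such that every solution $Z$ of the Stokes system in the whole ball $B_1$, with $m_Z(1)=1$ and $D_Z(1)\le\delta_0$, satisfies
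\begin{equation}\label{eq:smooth}
m_Z(\tau)\ge3/4,\qquad D_Z(\tau)\le\delta_0/4 .
\end{equation}
Suppose that the statement fails for fields $Z_n$ and apertures $\alpha_n\to0$. By (ii), the pressures $\pi_n$ in the equations $\Delta Z_n=\nabla\pi_n$, extended by zero to $P_{\alpha_n}$, can be taken bounded in $L^2(B_1)$. Up to a subsequence, $Z_n\to Z$ weakly in $H^1(B_1;\R^d)$ and strongly in $L^2$.

For every test field $\varphi$ we have $(1-\zeta_{\alpha_n})\varphi\to\varphi$ in $H^1$, by (i). So $Z$ solves the Stokes system in $B_1$, is smooth, and satisfies \eqref{eq:smooth}. Now let $\chi\in C_c^\infty(B_1)$, and test the equation of $Z_n$ with
\[
\chi\big(Z_n-(1-\zeta_{\alpha_n})Z\big).
\]
This field vanishes on $P_{\alpha_n}$ and its divergence tends to zero in $L^2$. We obtain $\int\chi\nabla Z_n:\nabla(Z_n-Z)\,dx\to0$, so $Z_n\to Z$ strongly in $H^1_{loc}$. By \eqref{eq:smooth}, $Z_n$ satisfies the conclusion for large $n$, a contradiction.
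\end{proof}

The next lemma shows that a small boundary datum forces \eqref{eq:sing}, whatever the surrounding flow is. The reason is that near a flat wall this flow is a tangential shear, while the datum on the spike is normal to the wall. Fix a divergence free field $V_0\in C_c^\infty(B_{1/2}(e_d);\R^d)$ equal to $e_d$ on $B_{1/4}(e_d)$.

\begin{lemma}[\bf Forcing the singularity]\label{lem:force}
There exist $\alpha\in(0,\alpha_0)$ and $r_1\in(0,1/4)$ such that, for all $R,\eta>0$, there is $\rho\in(0,R/6)$ with the following property. Let $w\in H^1(B_R;\R^d)$ with $\|\nabla w\|_{L^2(B_R)}\le1$ be equal to $\eta\rho V_0(\cdot/\rho)$ on $\{x_d\le0\}\cup\rho S_\alpha$ and solve the Stokes system in $B_R^+\setminus\rho S_\alpha$. Then
\[
Z(x):=w(\rho e_d+\rho r_1x)-\eta\rho e_d
\]
satisfies the assumptions of Lemma \ref{lem:slow}.
\end{lemma}

\begin{proof}
Only \eqref{eq:sing} needs to be checked. Let $h$ solve the Stokes system in $B_R^+$ with $h=w$ on $\partial B_R^+$. Then $\|\nabla h\|_{L^2}\le1$ and $h=0$ on $\{x_d=0\}$. Boundary regularity \cite[Chapter IV]{Galdi} gives $\|h\|_{C^2(B^+_{R/2})}\le C(R)$. We have $\nabla h(0)=b\otimes e_d$ for some $b\in\R^d$, and $b\cdot e_d=0$ because $\dv h=0$. Hence
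\[
\lambda:=|b-\eta e_d|\ge\max\{|b|,\eta\}.
\]
Set $\hat w:=w(\rho\,\cdot)/(\lambda\rho)$, $\hat h:=h(\rho\,\cdot)/(\lambda\rho)$ and $\hat V:=\eta V_0/\lambda$. Then
\begin{equation}\label{eq:taylor}
\|\hat h-x_db/\lambda\|_{C^1(B_3^+)}\le C(R)\rho/\eta .
\end{equation}
For $\rho$ small, $\hat V-\hat h$ is thus bounded in $C^1(B_3^+)$ by a dimensional constant.

The field $\hat w-\hat h$ minimizes the Dirichlet integral among the divergence free fields in $H^1_0(B^+_{R/\rho};\R^d)$ which equal $\hat V-\hat h$ on $S_\alpha$. To build a competitor, take $\chi\zeta_\alpha(\hat V-\hat h)$ with $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2\supset S_\alpha$. Its divergence has zero mean and vanishes on $S_\alpha$, so by (ii) it can be removed by a correction in $H^1_0(B_3^+\setminus S_\alpha;\R^d)$. Together with Poincar\'e's inequality this gives
\begin{equation}\label{eq:cap}
\|\hat w-\hat h\|_{H^1(B_2^+)}\le C\|\zeta_\alpha\|_{H^1(\R^{d-1})},
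\end{equation}
with $C$ dimensional.

Fix $r_1<1/4$ with $r_1|B_1|^{1/2}\le\delta_0/2$. The affine field
\[
A(x):=\lambda^{-1}\big((1+r_1x_d)b-\eta e_d\big)
\]
satisfies $m_A(1)=1$ and $D_A(1)\le\delta_0/2$. By \eqref{eq:taylor} and \eqref{eq:cap},
\[
\Big\|\frac Z{\lambda\rho}-A\Big\|_{H^1(B_1)}\le C\|\zeta_\alpha\|_{H^1(\R^{d-1})}+C(R)\frac\rho\eta .
\]
We get \eqref{eq:sing} by choosing first $\alpha$ small, independently of $R$ and $\eta$, and then $\rho$ small.
\end{proof}

\subsection{Nucleation of a slip surface}

\begin{lemma}\label{lem:nucl}
Let $(E,u)$ be optimal and $\alpha<\alpha_0$. Assume that in a ball $B_r(z)$ the set $\Om$ is the complement of $z+P_\alpha$, the field $V$ is constant, and $\Ha^{d-1}(J\cap B_r(z))=0$. Then $Z:=u(z+r\,\cdot)-V(z)$ does not satisfy \eqref{eq:sing}.
\end{lemma}

\begin{proof}
The function $1_E$ is constant in $B_r(z)$, hence zero. Moreover $Z\in H^1(B_1;\R^d)$ vanishes on $P_\alpha$, and by optimality it solves the Stokes system in $B_1\setminus P_\alpha$. Assume by contradiction that \eqref{eq:sing} holds.

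\vskip6pt\noindent{\bf Step 1: Blow-up.}
Let $r_j:=\tau^jr$ and $a_j:=m_Z(\tau^j)$. By Lemma \ref{lem:slow}, and since $4\tau\le1/2$,
\begin{equation}\label{eq:super}
a_j^2/r_j\ge(4\tau)^{-j}a_0^2/r\to+\infty .
\end{equation}
The fields $Z_j:=Z(\tau^j\cdot)/a_j$ are bounded in $H^1(B_1;\R^d)$, and their means have modulus one. A subsequence converges weakly, and smoothly on compact subsets of $B_1\setminus P_\alpha$, to a nonzero solution $Z_\infty$ of the Stokes system which vanishes on $P_\alpha$. We may also assume that
\[
u_j:=\frac{u(z+r_j\,\cdot)}{|V(z)|+a_j}\to u_\infty=c_0+c_1Z_\infty ,
\]
where $c_0\in\R^d$, $c_1\ge0$ and $|c_0|+c_1=1$.

\vskip6pt\noindent{\bf Step 2: A point with nonzero shear.}
The field $Z_\infty$ is smooth up to an open face of $P_\alpha$, with normal $n$ pointing into the fluid. It cannot vanish to infinite order on the whole face. Otherwise its extension by zero would be biharmonic across the face, and analyticity would give $Z_\infty=0$.

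Let $k\ge1$ be the least integer such that $\partial_n^kZ_\infty$ is not identically zero on the face, and let $x_0$ be a point of the face where it is nonzero. Then
\[
\nabla Z_\infty(x_0+tn)=t^{k-1}\,b\otimes n+O(t^k)
\]
with $b\ne0$, and $b\cdot n=0$ by incompressibility. The matrix $b\odot n$ has the simple eigenvalues $\pm|b|/2$, and the eigenvalue $0$ with multiplicity $d-2$. So, on some nonempty open set, all the eigenvalues of $e(Z_\infty)$ have multiplicity less than $d-1$.

This open set contains a point $y$ with $u_\infty(y)\ne0$. Indeed, there either $e(u_\infty)\ne0$, or $u_\infty$ is a nonzero constant. The hyperplane $u_\infty(y)^\perp$ cannot consist of eigenvectors of $e(Z_\infty)(y)$. We can therefore find unit vectors $\nu$ and $\xi$ with
\begin{equation}\label{eq:shear}
\nu\perp u_\infty(y),\qquad\xi\perp\nu,\qquad e(Z_\infty)(y)\nu\cdot\xi\ne0 .
\end{equation}

\vskip6pt\noindent{\bf Step 3: The competitor.}
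In a fixed neighbourhood of $y$, and for $j$ large or $j=\infty$, solve
\[
u_j\cdot\nabla h_j=0,\qquad h_j(x)=(x-y)\cdot\nu\quad\text{on }y+u_\infty(y)^\perp .
\]
Then $h_j\to h_\infty$ in $C^2$ and $\nabla h_\infty(y)=\nu$. Near $y$, the sets $\Sigma_j:=\{h_j=0\}$ are smooth surfaces to which $u_j$ is tangent. Let $A:=\xi\otimes\nu-\nu\otimes\xi$. Let $\chi\ge0$ be smooth, with small support and $\chi(y)>0$, and set
\[
\varphi_j:=A\nabla\big(\chi\max\{h_j,0\}\big).
\]
Since $A$ is antisymmetric, $\varphi_j$ is divergence free. It is smooth on each side of $\Sigma_j$, and its traces $0$ and $\chi A\nabla h_j$ are tangent to $\Sigma_j$. When we integrate by parts in $\{h_\infty>0\}$, the pressure therefore drops out, and
\[
\int e(Z_\infty):e(\varphi_\infty)\,dx=-\int_{\Sigma_\infty}\chi\;e(Z_\infty)\frac{\nabla h_\infty}{|\nabla h_\infty|}\cdot A\nabla h_\infty\,d\Ha^{d-1}.
\]
As $A\nu=\xi$, this is nonzero by \eqref{eq:shear} if the support of $\chi$ is small enough. So there are $t\in\R$ and $c>0$ such that, for large $j$,
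\[
\int_{B_1}|e(Z_j+t\varphi_j)|^2\,dx\le\int_{B_1}|e(Z_j)|^2\,dx-c .
\]
The field $u+ta_j\varphi_j((\cdot-z)/r_j)$ is admissible with the same set $E$. It lowers the bulk energy by at least $ca_j^2r_j^{d-2}$, and it raises the surface terms by at most $Cr_j^{d-1}(1+a_j^2)$. By \eqref{eq:super}, this contradicts optimality for large $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Let $\alpha$ and $r_1$ be given by Lemma \ref{lem:force}. Let $\Gamma$ be a compact subset of $(-\frac12,\frac12)^{d-1}\times\{0\}$ with empty relative interior and $\Ha^{d-1}(\Gamma)>0$. Choose distinct points $y_k\in\big((-\frac12,\frac12)^{d-1}\times\{0\}\big)\setminus\Gamma$ whose set of accumulation points is $\Gamma$. Choose radii $R_k<1/4$, tending to zero, such that the balls $B_{R_k}(y_k)$ have disjoint closures which do not meet $\Gamma$.

For a small $\eta>0$ put $\eta_k:=\eta/k$, and let $\rho_k$ be given by Lemma \ref{lem:force} for $R_k$ and $\eta_k$. Define
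\[
\Om:=\big((-1,1)^{d-1}\times(0,1)\big)\setminus\bigcup_k(y_k+\rho_kS_\alpha),\qquad V(x):=e_d+\sum_k\eta_k\rho_kV_0\Big(\frac{x-y_k}{\rho_k}\Big).
\]
The bottom of $\Om$ is the graph of a $1/\alpha$-Lipschitz function, so $\Om$ is a Lipschitz domain. The terms of the series have disjoint supports and $C^1$ norms at most $C\eta_k\to0$. Hence $V$ is $C^1$ and divergence free, with $\|V-e_d\|_{C^1}\le C\eta$.

Let $(E,u)$ be optimal. For $\eta$ small, $V$ is transversal to the bottom of $\Om$ at $\Ha^{d-1}$-a.e. point. On the other hand, at $\Ha^{d-1}$-a.e. point of $J\cap\partial\Om$ the outer trace $V$ of $u$ is tangent to $\partial\Om$, by admissibility. So $J$ meets the bottom in a negligible set. In particular $\Ha^{d-1}(J\cap\Gamma)=0$.

We claim that $\Ha^{d-1}(J\cap B_{R_k}(y_k))>0$ for all large $k$. If this fails for some $k$, then $E$ is negligible in $B_{R_k}(y_k)$. Moreover $w:=u(y_k+\cdot)-e_d$ belongs to $H^1(B_{R_k};\R^d)$, and by optimality it solves the Stokes system in $B_{R_k}^+\setminus\rho_kS_\alpha$. Since $w$ vanishes on half of the ball, \eqref{eq:korn} gives
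\[
\int_{B_{R_k}}|\nabla w|^2\,dx\le C\int_{B_{R_k}(y_k)}|e(u)|^2\,dx .
\]
The right-hand side tends to zero, because the balls are disjoint. So, if $k$ is large, Lemma \ref{lem:force} applies to $w$. Its conclusion contradicts Lemma \ref{lem:nucl} with $z=y_k+\rho_ke_d$ and $r=\rho_kr_1$, and the claim follows.

Thus $J\cap\Om$ meets $B_{R_k}(y_k)$ for all large $k$. Therefore $\Gamma\subset\overline{J\cap\Om}$, which completes the proof.\qed

\end{document}
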